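\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Law}{Law}
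\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{The Gap between Randomized and Non-Randomized\\ Optimal Skorokhod Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the optimal Skorokhod embedding problem over stopping times with its relaxation over randomized stopping times. Beiglb\"ock, Nutz and Stebegg proved that the two values agree for rewards that are lower semicontinuous in time. We treat arbitrary nonnegative Borel rewards. The values always agree once the reward is deleted on a suitable \emph{code}, a set of stopped paths on which the terminal position leaves only countably many possibilities for the germ of the path at time zero. For rewards with values in $[0,1]$, the largest possible gap is exactly the mass that the target law $\nu$ puts outside its nonzero atoms. Thus no regularity is needed if and only if $\nu$ is purely atomic with no atom at the origin, whereas for every atomless $\nu$ the two values can be $0$ and $1$. For general $\nu$, we replace lower semicontinuity by much weaker conditions which cover all c\`adl\`ag rewards. We also determine the laws $\nu$ for which all extremal embeddings are non-randomized.
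\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion started at zero and let $\nu\neq\delta_0$ be a centered law. In the optimal Skorokhod embedding problem one maximizes the expectation $E[G_\tau]$ of an adapted reward $G\geq0$ among the uniformly integrable stopping times with $B_\tau\sim\nu$; see the surveys \cite{Hobson,Obloj}. We write $\bS_\cT(G)$ for the value when $\tau$ must be a stopping time of $B$ itself, and $\bS(G)$ for the value when external randomization is allowed. Since \cite{BCH}, these are viewed as the Monge and Kantorovich forms of the problem. In optimal transport the corresponding values agree for continuous costs and an atomless source \cite{Ambrosio,Pratelli}; dynamic versions can be found in \cite{BL}. In unconstrained optimal stopping, no continuity is needed.

The closest earlier work is that of Beiglb\"ock, Nutz and Stebegg \cite{BNS}. They show that non-randomized embeddings are weakly dense among the randomized ones, and deduce that $\bS_\cT(G)=\bS(G)$ if $t\mapsto G_t$ is lower semicontinuous \cite[Theorems~3.1 and~2.3]{BNS}. They also give a complete duality theory for $\bS(G)$ which requires only measurability, but for irregular $G$ its relation to $\bS_\cT(G)$ is left open. The obstruction exhibited in \cite[Example~2.4]{BNS} is an atom of $\nu$ at the origin, which a randomized rule can collect at time zero.

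We show that this is one instance of a more general obstruction, and that there is no other. To imitate a coin toss, a stopping time can use the beginning of the path. If the rewarded terminal positions encode that beginning, the outcome of the toss can be read off from $B_\tau$, and the constraint $B_\tau\sim\nu$ is violated. We call the sets of stopped paths on which such an encoding takes place \emph{codes}. Theorem~\ref{th:main} states that for every $\nu$ and every Borel $G\geq0$ there is a code $N$ with
\[
  \bS_\cT(G\1_{N^c})=\bS(G\1_{N^c}).
\]
Theorem~\ref{th:gap} determines how much a code can matter:
\[
  \max_{0\leq G\leq1}\big[\bS(G)-\bS_\cT(G)\big]=1-\sum_{x\neq0}\nu(\{x\}).
\]
For instance, some randomized embedding of the normal law is carried by a Borel set which is null for all of its non-randomized embeddings.

Theorem~\ref{th:regular} gives two local conditions, either of which rules out a gap for general $\nu$. The first is implied by lower semicontinuity from the right, so that \cite[Theorem~2.3]{BNS} is a special case. The second involves no regularity in time. Finally, Theorem~\ref{th:attain} characterizes the laws for which non-randomized optimizers exist for all bounded rewards with continuous paths. We do not give a formula for $\bS_\cT(G)$ when an essential part of the reward is earned on a code. Example~\ref{ex:rotation} shows that equality can then depend on an arithmetic property of~$G$.

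The use of an initial segment as a source of randomness, and its resampling, are ideas of \cite{BNS}. Approximate purification under a conditional atomlessness hypothesis goes back to Aumann, Katznelson, Radner, Rosenthal and Weiss \cite{AKRRW} in game theory, and Lemma~\ref{le:purify} is a result of that type. The idea of restoring an identity by changing a Borel cost on a negligible set appears in \cite{BP}, for the duality gap in optimal transport.

Section~\ref{se:primal} contains the setting and the main results. In Section~\ref{se:approx} we remove the randomization from stopping rules that avoid codes, and in Section~\ref{se:exceptional} we construct the exceptional code. Section~\ref{se:regular} treats the regularity conditions, and Section~\ref{se:counter} collects the counterexamples.

\section{The Primal Problem and Main Results}\label{se:primal}

Let $\Omega=C_0(\R_+)$ be the space of continuous paths started at zero, with Wiener measure $\W$, coordinate process $B$ and filtration $(\cF_t)$. Let $S$ be the Polish space of stopped paths $(f,t)$, where $t\geq0$ and $f\in C_0([0,t])$. We write $X(f,t)=f(t)$ for the terminal position and $o$ for the path of duration zero. A pair $(\omega,t)\in\Omega\times\R_+$ also stands for $(\omega|_{[0,t]},t)\in S$.

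A \emph{randomized stopping time} is a stopping time on $\bar\Omega=\Omega\times\{-1,1\}^\N$. This space carries the product $P$ of $\W$ and fair coin tossing, and the filtration $(\bar\cF_t)$ in which the coins $U=(U_n)$ are known at time zero. The coins can generate countably many independent auxiliary variables, which we add freely. We set $\Law(Z;A)=P(A\cap\{Z\in\cdot\})$ and denote the total variation norm by $\|\cdot\|$.

Filtrations are augmented unless called raw. Stopping times, and events prior to them, have versions for the right-continuous raw filtration. On $\Omega$, stopping times and optional processes are predictable and hence have versions for the raw filtration itself. Raw optional processes are the same as Borel functions on $S$. See \cite[Chapter~IV and Appendix~I]{DM} for these facts.

Throughout, $\nu\neq\delta_0$ is a centered law with finite first moment. An \emph{embedding} is a finite stopping time $\rho$ such that $B_\rho\sim\nu$ and $B_{\cdot\wedge\rho}$ is uniformly integrable. If $\nu$ has a second moment, the latter condition amounts to $E[\rho]<\infty$. Let $\cT(\nu)$ be the set of embeddings on $\Omega$. Let $\cR(\nu)$ be the set of laws of $(B,\rho)$ for embeddings $\rho$ on $\bar\Omega$; we also view these laws as measures on $S$. For Borel $G:S\to[0,\infty]$, put
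\[
  \bS_\cT(G)=\sup_{\tau\in\cT(\nu)}E[G_\tau],\qquad \bS(G)=\sup_{\xi\in\cR(\nu)}\xi(G).
\]
The set $\cR(\nu)$ is convex and weakly compact, and it contains the law of every embedding into a Brownian motion on any filtered space; see \cite[Sections~3 and~7.1]{BCH} and \cite[Appendix~A]{BNS}. Let $J$ be the smallest interval with $\nu(J)=1$ and $T$ the hitting time of $\partial J$. By the martingale property, every embedding satisfies $B([0,\rho])\subseteq J$ and $\rho\leq T$ a.s.

\begin{definition}
Let $\pi_n(f,t)=(f|_{[0,t\wedge1/n]},t\wedge1/n)$. Two elements $p,p'\in S$ have the same \emph{germ} if $\pi_np=\pi_np'$ for some $n$. A Borel set $N\subseteq S$ is a \emph{code} if, for each $x\in\R$, the elements of $N\cap\{X=x\}$ have at most countably many different germs. A measure on $S$ is \emph{code-free} if it vanishes on every code.
\end{definition}

Countable unions of codes are codes, and $\{o\}$ is a code. As each germ has Wiener measure zero, every code $N$ satisfies
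\begin{equation}\label{eq:level}
  \W\{(B,t)\in N\text{ and }B_t=x\text{ for some }t>0\}=0,\qquad x\in\R.
\end{equation}
Let $\cZ$ be the set of nonnegative measures $\zeta$ on $S$ such that $\zeta\leq\xi$ for some $\xi\in\cR(\nu)$, and define
\[
  \bS_0(G)=\sup\{\zeta(G):\ \zeta\in\cZ\text{ is code-free}\}.
\]

\begin{theorem}\label{th:main}
For every Borel function $G:S\to[0,\infty]$ there is a code $N$ such that
\begin{equation}\label{eq:main}
  \bS_\cT(G\1_{N^c})=\bS(G\1_{N^c})=\bS_0(G).
\end{equation}
The same identities hold for every larger code. Moreover, if $\xi\in\cR(\nu)$ is code-free, $\cH$ is a finite set of bounded Borel functions on $S$ and $\eps>0$, there is $\tau\in\cT(\nu)$ with $|E[H_\tau]-\xi(H)|<\eps$ for all $H\in\cH$.
\end{theorem}

In particular, $\bS_\cT(G\1_{N^c})=\bS(G)$ holds for all codes $N$, including $N=\emptyset$, if and only if deleting a code never lowers the relaxed value. The next result gives the exact size of the remaining gap.

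\begin{theorem}\label{th:gap}
Let $\A$ be the set of nonzero atoms of $\nu$. For all Borel $G:S\to[0,1]$,
\[
  \bS(G)-\bS_\cT(G)\leq1-\nu(\A),
\]
and there is a Borel set $N$ with $\bS(\1_N)=1-\nu(\A)$ and $\bS_\cT(\1_N)=0$. The following are equivalent:
\begin{enumerate}
\item $\nu$ is purely atomic and $\nu(\{0\})=0$,
\item $\bS_\cT(G)=\bS(G)$ for all Borel $G:S\to[0,\infty]$,
\item $\bS_\cT(\1_K)=\bS(\1_K)$ for all compact $K\subseteq S$.
\end{enumerate}
\end{theorem}

For other laws some regularity is therefore needed, and upper semicontinuity does not suffice. To state conditions that do, define the upper $\nu$-density of an analytic set $\Lambda\subseteq\R$ at $x$ by
\[
  \bar d(\Lambda,x)=\limsup_{I\ni x,\ |I|\to0}\frac{\nu(\Lambda\cap I)}{\nu(I)},
\]
where $I$ runs over nondegenerate compact intervals and $0/0=0$. We consider two conditions on $G$ at a point $(\omega,t)\in\Omega\times\R_+$.
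\begin{itemize}
\item[(R1)] For all $a<G_t(\omega)$ and $\delta>0$, the set of levels
\[
  \{\omega_s:\ 0<s\leq T(\omega),\ |s-t|<\delta,\ G_s(\omega)>a\}
\]
has positive upper $\nu$-density at $\omega_t$.
\item[(R2)] We have $t>0$, and $G_t(\omega)\leq\liminf_n G_t(\omega^n)$ whenever $\omega^n\to\omega$ uniformly and $\omega^n=\omega$ on $[\eta_n,\infty)$ for some $\eta_n\to0$.
\end{itemize}
Lower semicontinuity asks that all nearby times be good. Condition (R1) asks for just one good time per level, for a positive proportion of the nearby levels. Which of the two conditions holds may vary from point to point.

\begin{theorem}\label{th:regular}
Let $G:S\to[0,\infty]$ be Borel and $\xi\in\cR(\nu)$. If (R1) or (R2) holds at $\xi$-almost every point of $\{G>0\}$, then $\xi(G)\leq\bS_0(G)\leq\bS_\cT(G)$.
\end{theorem}

\begin{corollary}\label{co:regular}
Let $G:S\to[0,\infty]$ be Borel. Then $\bS_\cT(G)=\bS(G)$ in each of the following cases.
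\begin{enumerate}
\item Almost every path of $G$ is lower semicontinuous at $0$, and lower semicontinuous from at least one side at each $t>0$. This includes all right-continuous rewards.
\item We have $\nu(\{0\})=0$, and $\omega\mapsto G_t(\omega)$ is lower semicontinuous on $\{\omega_t=x\}$ for each fixed $(t,x)$.
\end{enumerate}
\end{corollary}

Attainment requires a stronger condition on $\nu$ than equality of the values.

\begin{theorem}\label{th:attain}
The following are equivalent:
\begin{enumerate}
\item $\nu$ has finite support and $\nu(\{0\})=0$,
\item every extreme point of $\cR(\nu)$ is induced by some $\tau\in\cT(\nu)$,
\item $\bS_\cT(G)$ is attained for every bounded Borel $G\geq0$ with a.s.\ continuous paths.
\end{enumerate}
\end{theorem}

\section{Approximation of Code-Free Stopping Times}\label{se:approx}

A \emph{marked time} is a pair $(\rho,A)$ of a finite randomized stopping time and an event $A\in\bar\cF_\rho$. Its law is the measure $\Law((B,\rho);A)$ on $S$. The aim of this section is the following result. It allows for small errors in the marginal, which will be needed in Section~\ref{se:regular}.

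\begin{proposition}\label{pr:approx}
Let $\rho$ be a randomized embedding of $\nu$. Let $(\rho_n,A_n)$ be marked times with code-free laws $\zeta_n$ such that
\[
  \rho_n\to\rho\text{ in probability},\qquad \rho_n\leq T\text{ on }A_n,\qquad \|(\zeta_n\circ X^{-1}-\nu)^+\|\to0.
\]
Let $\cH$ be a finite set of Borel functions $S\to[-1,1]$ and let $\eps\in(0,1)$. For every sufficiently large $n$ there are $\tau\in\cT(\nu)$ and an event $A\subseteq\Omega$ such that
\[
  |E[H_\tau\1_A]-\zeta_n(H)|\leq6\eps,\qquad H\in\cH.
\]
\end{proposition}

\subsection{Two Auxiliary Results}

The first lemma replaces the coins by a function of an initial segment. It controls one marginal in total variation, which is what we need for Borel rewards.

\begin{lemma}\label{le:purify}
Let $\eta>0$ and $Y=B|_{[0,\eta]}$. Let $Z:\bar\Omega\to\R$ and $A\subseteq\bar\Omega$ be Borel, and suppose that the random measure $P(A\cap\{Y\in\cdot\}\,|\,Z)$ is a.s.\ atomless. Given Borel functions $h_1,\dots,h_k:\bar\Omega\to[-1,1]$ and $\delta>0$, there is a Borel map $u$ with values in $\{-1,1\}^\N$ such that the law $Q$ of $(B,u(Y))$ satisfies
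\[
  \max_i|Q(h_i)-P(h_i)|\leq9\delta,\qquad \|Q(A\cap\{Z\in\cdot\})-P(A\cap\{Z\in\cdot\})\|\leq9\delta.
\]
\end{lemma}

\begin{proof}
By Lusin's theorem there is a compact $C\subseteq\bar\Omega$ with $P(C)\geq1-\delta$ on which $Z$, $\1_A$ and all $h_i$ are continuous. Put $h_0=\1_C$. Let $\mathcal G$ consist of $h_0,\dots,h_k$ and all functions $\phi(Z)\1_A$ with $\phi:\R\to[-1,1]$ continuous.

We choose Borel functions $s_n$ with values in $\{-1,1\}$ recursively, so that $P_0=P$ and the laws $P_n$ of $(B,s_1(Y),\dots,s_n(Y),U_{n+1},U_{n+2},\dots)$ satisfy
\begin{equation}\label{eq:step}
  \sup_{h\in\mathcal G}|P_n(h)-P_{n-1}(h)|\leq2^{-n}\delta.
\end{equation}
For any choice of $s_n$ we have $dP_n=(1+s_n(Y)U_n)\,dP_{n-1}$. Hence $d(P_n-P_{n-1})=s_n(Y)w\,dP$, where $w=U_n\,dP_{n-1}/dP$ does not depend on $s_n$ and $|w|\leq2^n$.

Take a finite Borel partition $(D_j)$ of $C_0([0,\eta])$ and try $s_n=\sum_je_j\1_{D_j}$ with independent fair signs $e_j$. Write $\mathbf E$ for the average over these signs. The Cauchy--Schwarz inequality gives
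\begin{align*}
  \mathbf E\,\big|E[s_n(Y)wh_i]\big|&\leq2^n\Big(\sum_jP\{Y\in D_j\}^2\Big)^{1/2},\\
  \mathbf E\,E\big|E[s_n(Y)w\1_A\,|\,Z]\big|&\leq2^nE\Big[\Big(\sum_jP(A\cap\{Y\in D_j\}\,|\,Z)^2\Big)^{1/2}\Big].
\end{align*}
Along refining partitions that separate points, $\sum_jm(D_j)^2$ decreases to the $m\otimes m$-measure of the diagonal, for any finite measure $m$. This limit vanishes if $m$ is atomless. Thus both right-hand sides tend to zero, and some partition and some choice of signs yield \eqref{eq:step}.

Set $u=(s_1,s_2,\dots)$. Then $P_n\to Q$ weakly. By \eqref{eq:step} we have $P_n(C)\geq1-2\delta$, and hence $Q(C)\geq1-2\delta$. Each $h\in\mathcal G$ agrees on $C$ with a continuous function $\bar\Omega\to[-1,1]$, so $\limsup_n|P_n(h)-Q(h)|\leq8\delta$. Together with \eqref{eq:step} this gives $|Q(h)-P(h)|\leq9\delta$. The claim follows because the total variation norm is a supremum over continuous $\phi$ with $|\phi|\leq1$.
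\end{proof}

The second lemma concerns the convex order $\leq_c$.

\begin{lemma}\label{le:order}
Let $K=[a,b]\subseteq J$ with $a<0<b$, let $\eps\in(0,1)$, and let $\mu$ be a law on $K$ with $\mu\leq_c\eps\delta_0+(1-\eps)\nu$. Then $\mu$ has a weakly open neighborhood $\cO$ among the laws on $K$ such that $\mu'\leq_c\nu$ for all centered $\mu'\in\cO$.
\end{lemma}

\begin{proof}
Put $c_\mu(x)=\int(y-x)^+\mu(dy)$. It suffices to obtain $c_{\mu'}\leq c_\nu$ on $[0,b]$, since the functions $(x-y)^+$ with $x\in[a,0]$ are treated symmetrically. We have $c_\mu\leq(1-\eps)c_\nu$ on $[0,b]$, and $c_{\mu'}\to c_\mu$ uniformly as $\mu'\to\mu$ weakly on $K$. This settles the case $c_\nu(b)>0$.

If $c_\nu(b)=0$, then $b$ is an endpoint of $J$ and an atom of $\nu$. Dividing by $b-x$ and letting $x\uparrow b$ gives $\mu(\{b\})\leq(1-\eps)\nu(\{b\})$. Choose $x_0\in(0,b)$ with $\mu([x_0,b])<\nu(\{b\})$. This inequality persists for $\mu'$ near $\mu$, and then $c_{\mu'}(x)\leq(b-x)\nu(\{b\})\leq c_\nu(x)$ on $[x_0,b]$. On $[0,x_0]$ we use uniform convergence and $c_\nu(x_0)>0$.
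\end{proof}

We shall also use the following standard construction. Let $\sigma$ be a finite stopping time on $\Omega$ with $B_{\cdot\wedge\sigma}$ uniformly integrable. Let $\kappa$ be an $\cF_\sigma$-measurable random law with barycenter $B_\sigma$ and $E\int|x|\,d\kappa<\infty$. The Az\'ema--Yor embedding is non-randomized and depends measurably on its target; see \cite[Section~5]{Obloj}. Applied to the increments after $\sigma$, it gives a stopping time $\tau\geq\sigma$ on $\Omega$ such that $B_{\cdot\wedge\tau}$ is uniformly integrable, $\Law(B_\tau\,|\,\cF_\sigma)=\kappa$, and $\tau=\sigma$ where $\kappa$ is a point mass. We say that $\tau$ \emph{continues $\sigma$ to~$\kappa$}.

\subsection{Proof of Proposition~\ref{pr:approx}}

\emph{Step 1: Localization.} Choose a compact interval $K\subseteq J$ with $0$ in its interior such that $B$ hits $\partial K\setminus\partial J$ by time $\rho$ with probability less than $\eps$. This is possible as $B([0,\rho])$ is a compact subset of $J$. The same bound holds with $\rho_n$ in place of $\rho$ for large $n$. Let $T_K$ be the hitting time of $\partial K$. Since $\rho_n\leq T$ on $A_n$, we obtain $P(A_n\cap\{\rho_n>T_K\})<\eps$.

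Let $F\in\bar\cF_0$ be an independent event of probability $1-\eps$. The law $\mu$ of $B_{\rho\wedge T_K}\1_F$ satisfies the hypothesis of Lemma~\ref{le:order}; let $\cO$ be the resulting neighborhood. Fix $n$ so large that, in addition, $\Law(B_{\rho_n\wedge T_K}\1_F)\in\cO$ and $\|(\zeta_n\circ X^{-1}-\nu)^+\|\leq\eps^2$. Take a version of $(\rho_n,A_n)$ for the right-continuous raw filtration, and put
\[
  \rho'=\big((\rho_n\1_F)\vee\eta\big)\wedge T_K,\qquad A'=A_n\cap F\cap\{\eta<\rho_n\leq T_K\}.
\]
As $\zeta_n(\{o\})=0$, we can fix $\eta>0$ so small that $P(A_n\setminus A')\leq3\eps$ and $\Law(B_{\rho'})\in\cO$. Note that $\rho'=\rho_n$ on $A'$ and that $\Law(B_{\rho'};A')\leq(1-\eps)\,\zeta_n\circ X^{-1}$.

\medskip\noindent\emph{Step 2: Removing the coins.} Let $Y=B|_{[0,\eta]}$, and let $k_x$ be a Borel kernel representing $P(A'\cap\{Y\in\cdot\}\,|\,B_{\rho'}=x)$. The set
\[
  \big\{(f,t)\in S:\ t>\eta,\ k_{f(t)}(\{f|_{[0,\eta]}\})>0\big\}
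\]
is a code, hence $\zeta_n$-null. This means that $k_{B_{\rho'}}$ is a.s.\ atomless.

We may therefore apply Lemma~\ref{le:purify} to $Z=B_{\rho'}$ and $A'$. As test functions we take $H_{\rho'}\1_{A'}$ for $H\in\cH$, and finitely many functions $\phi(B_{\rho'})$ defining a neighborhood of $\Law(B_{\rho'})$ inside $\cO$. With $\iota(\omega)=(\omega,u(Y(\omega)))$, set $\sigma=\rho'\circ\iota$ and $A''=\iota^{-1}(A')$. For $t\geq\eta$, the map $\iota$ is measurable between the raw $\sigma$-fields at time $t$. Hence $((\rho_n\1_F)\vee\eta)\circ\iota$ and $\sigma$ are stopping times on $\Omega$. Moreover, $A''\in\cF_\sigma$ because $\sigma>\eta$ on $A''$.

If $\delta$ in Lemma~\ref{le:purify} is small enough, then $\Law(B_\sigma)\in\cO$ and, with $m=\Law(B_\sigma;A'')$,
\[
  |E[H_\sigma\1_{A''}]-\zeta_n(H)|\leq4\eps\quad(H\in\cH),\qquad \|(m-(1-\eps)\nu)^+\|\leq2\eps^2.
\]
Since $\sigma\leq T_K$, the law of $B_\sigma$ is centered, and so $\Law(B_\sigma)\leq_c\nu$.

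\medskip\noindent\emph{Step 3: Restoring the marginal.} By the Hahn decomposition there is a Borel set $D$ with $m\geq\nu$ on $D$ and $m\leq\nu$ on $D^c$. Then
\[
  \eps\,m(D)\leq m(D)-(1-\eps)\nu(D)\leq2\eps^2.
\]
Thus $A=A''\cap\{B_\sigma\notin D\}$ satisfies $\W(A''\setminus A)\leq2\eps$ and $\Law(B_\sigma;A)\leq\nu$. It follows that
\[
  \Law(B_\sigma;A^c)\leq_c\nu-\Law(B_\sigma;A),
\]
where both sides are nonnegative measures of the same mass. By Strassen's theorem \cite{Strassen}, the left side is mapped to the right side by a Borel kernel $\kappa_x$ with barycenter $x$. Let $\tau$ continue $\sigma$ to $\delta_{B_\sigma}$ on $A$ and to $\kappa_{B_\sigma}$ on $A^c$. Then $\tau\in\cT(\nu)$ and $\tau=\sigma$ on $A$, which proves the proposition.\qed

\section{The Exceptional Set}\label{se:exceptional}

Each embedding becomes code-free when a suitable code is removed, but that code depends on the embedding. The following minimax identity lets us use a single code for a given reward.

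\begin{proposition}\label{pr:minimax}
For Borel $G:S\to[0,\infty]$ we have $\bS_0(G)=\min_N\bS(G\1_{N^c})$, where $N$ runs over all codes.
\end{proposition}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\zeta\leq\xi\in\cR(\nu)$ with $\zeta$ code-free, and let $\rho$ represent $\xi$. Take an independent uniform variable $V$ and let $A_0=\{V\leq\frac{d\zeta}{d\xi}(B,\rho)\}$. The marked time $(\rho,A_0)$ has law $\zeta$, so Proposition~\ref{pr:approx} applies to this constant sequence. We obtain $\bS_\cT(H)\geq\zeta(H)$ for bounded Borel $H\geq0$, and then for all Borel $H\geq0$ by truncation. Hence $\bS_0\leq\bS_\cT$.

If $N$ is any code containing a minimizer from Proposition~\ref{pr:minimax}, it follows that
\[
  \bS_0(G)=\bS_0(G\1_{N^c})\leq\bS_\cT(G\1_{N^c})\leq\bS(G\1_{N^c})\leq\bS_0(G).
\]
For the last assertion, take $\zeta=\xi$ and add the constant $1$ to $\cH$. Then the event $A$ in Proposition~\ref{pr:approx} has probability at least $1-6\eps$, and the claim follows as $\eps$ is arbitrary.
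\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:minimax}]
The infimum is attained because countable unions of codes are codes, and it is clearly at least $\bS_0(G)$. Fix a real number $c<\min_N\bS(G\1_{N^c})$. We construct a code-free element of $\cZ_c=\{\zeta\in\cZ:\zeta(G)>c\}$. Note that $\cZ$ is convex, tight and weakly closed, hence compact and metrizable, and that $\cZ_c$ is a Borel subset.

\emph{Step 1.} Write each $\zeta\in\cZ$ as $\int\zeta_x\,\nu(dx)$, where $\zeta_x$ is a Borel subprobability kernel carried by $\{X=x\}$. Fix refining finite Borel partitions $\cP_k$ of $S$ which separate points, and put
\[
  q_{n,k}(\zeta,\zeta')=\sum_{D\in\cP_k}\int\zeta_x(\pi_n^{-1}D)\,\zeta'_x(\pi_n^{-1}D)\,\nu(dx)\in[0,1].
\]
As $k\to\infty$, this decreases to
\[
  q_n(\zeta,\zeta')=\int(\zeta_x\otimes\zeta'_x)\{(p,p'):\pi_np=\pi_np'\}\,\nu(dx).
\]
Write $\zeta\perp\zeta'$ if $q_n(\zeta,\zeta')=0$ for all $n$; this relation is symmetric. The Borel set
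\[
  N(\zeta)=\big\{p\in S:\ \zeta_{X(p)}(\pi_n^{-1}\{\pi_np\})>0\text{ for some }n\big\}
\]
is a code, because each $\zeta_x\circ\pi_n^{-1}$ has at most countably many atoms. By Fubini's theorem, $\zeta'(N(\zeta))=0$ implies $\zeta\perp\zeta'$. If $\zeta\perp\zeta$, then for $\nu$-a.e.\ $x$ the measure $\zeta_x$ gives zero mass to every germ, so that $\zeta$ is code-free.

\emph{Step 2.} We choose $\zeta^\alpha\in\cZ_c$ for all countable ordinals $\alpha$ by recursion. The set $N_\alpha=\bigcup_{\beta<\alpha}N(\zeta^\beta)$ is a code, so some $\xi\in\cR(\nu)$ satisfies $\xi(G\1_{N_\alpha^c})>c$. Let $\zeta^\alpha$ be the restriction of $\xi$ to $N_\alpha^c$. Then $\zeta^\alpha\perp\zeta^\beta$ whenever $\alpha\neq\beta$. If two of these measures coincide, they are code-free and we are done. Otherwise they form an uncountable set $\mathcal A\subseteq\cZ_c$.

\emph{Step 3.} The countably many maps $\zeta\mapsto\zeta_\cdot(\pi_n^{-1}D)$ into the separable space $L^2(\nu)$ are Borel, since their inner product with a bounded Borel function $g$ equals $\int g(X)\1_D(\pi_n)\,d\zeta$. Hence $\cZ_c$ has a Polish topology with the same Borel sets in which all these maps are continuous \cite[Theorems~13.1 and~13.11]{Kechris}. In that topology each $q_n$ is upper semicontinuous, so the relation $\perp$ is a $G_\delta$ set.

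After deleting countably many points, $\mathcal A$ has no isolated points. Its closure $\bar{\mathcal A}$ is then a nonempty perfect Polish space, and $\perp$ is a dense $G_\delta$ in $\bar{\mathcal A}\times\bar{\mathcal A}$. Mycielski's theorem \cite[Theorem~19.1]{Kechris} states that for any comeager relation on such a space there is a Cantor set whose distinct points are all related. Let $m$ be an atomless probability on such a Cantor set, and let $\bar\zeta=\int\zeta\,m(d\zeta)$.

As $\cZ$ is compact and convex, $\bar\zeta\in\cZ$, and $\bar\zeta(G)>c$. Bilinearity and dominated convergence give
\[
  q_n(\bar\zeta,\bar\zeta)=\lim_k\iint q_{n,k}\,dm\,dm=\iint q_n\,dm\,dm=0,
\]
because the diagonal is $m\otimes m$-null. Thus $\bar\zeta$ is code-free.
\end{proof}

\section{Regular Rewards}\label{se:regular}

We prove Theorem~\ref{th:regular} by perturbing $\xi$ so that it avoids all codes. Truncation and scaling preserve (R1) and (R2), so we may assume $G\leq1$. Let $\rho=\rho(B,V)$ represent $\xi$, where $V$ denotes the coins used by $\rho$.

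The subset of $S$ where (R2) fails is analytic. We can therefore split $\{G>0\}$ into Borel sets $R_1,R_2$ such that (R1) holds $\xi$-a.e.\ on $R_1$ and (R2) holds on $R_2$. Put $E_i=\{(B,\rho)\in R_i\}$ and $\nu_i=\Law(B_\rho;E_i)$.

Call a randomized stopping time $\sigma$ with values in $[0,\infty]$ a \emph{$\delta$-approximation on $E_i$} if
\begin{itemize}
\item[(a)] $\Law((B,\sigma);\sigma<\infty)$ is code-free, and $\sigma\leq T$ on $\{\sigma<\infty\}$,
\item[(b)] outside an event of probability at most $\delta$, we have $|\sigma-\rho|\leq\delta$ on $E_i$ and $\sigma=\infty$ on $E_i^c$,
\item[(c)] $E[G_\sigma\1_{\sigma<\infty}]\geq E[G_\rho\1_{E_i}]-\delta$.
\end{itemize}
We write $m_\sigma=\Law(B_\sigma;\sigma<\infty)$.

\begin{lemma}\label{le:perturb}
For $i=1,2$ and $\delta\in(0,1)$ there is a $\delta$-approximation $\sigma^i$ on $E_i$ with $\|m_{\sigma^i}-\nu_i\|\leq\delta$.
\end{lemma}

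\begin{proof}[Proof of Theorem~\ref{th:regular}]
Apply the lemma with $\delta=1/n$ and set
\[
  \rho_n=\sigma^1\wedge\sigma^2\wedge(\rho+\delta),\qquad A_n=\{\sigma^1\wedge\sigma^2\leq\rho+\delta\}.
\]
The law $\zeta_n$ of this marked time is dominated by the sum of the two laws in (a). Hence it is code-free and $\|(\zeta_n\circ X^{-1}-\nu)^+\|\leq2\delta$. Moreover, $\rho_n\leq T$ on $A_n$. Outside an event of probability at most $2\delta$ we have $|\rho_n-\rho|\leq\delta$ and $G_{\rho_n}\1_{A_n}=\sum_iG_{\sigma^i}\1_{\sigma^i<\infty}$. Thus $\rho_n\to\rho$ in probability and $\zeta_n(G)\geq\xi(G)-6\delta$.

For any code $N$, Proposition~\ref{pr:approx} with $H=G\1_{N^c}$ now yields $\bS_\cT(G\1_{N^c})\geq\xi(G)$. We conclude by \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:regular}]
Fix $\xi\in\cR(\nu)$. In case (ii), $\xi(\{o\})=0$ and (R2) holds whenever $t>0$.

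In case (i) we verify (R1). For $\xi$-a.e.\ $(\omega,t)$ we have $t\leq T$, the path $\omega$ is constant on no interval, and its positive zeros accumulate at $0$. Also, for $\nu$-a.e.\ $x$, every nondegenerate interval containing $x$ has positive $\nu$-mass. Let $x=\omega_t$. If $t\in\{0,T\}$, then $x$ is a.s.\ an atom of $\nu$, and it suffices that $x$ belong to the set in (R1). For $t=T$ take $s=t$, and for $t=0$ take a small positive zero of $\omega$. If $0<t<T$, one-sided lower semicontinuity shows that the set in (R1) contains a nondegenerate interval containing $x$, so its upper density at $x$ is $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:perturb} for $i=1$]
For every Borel set $C$ we have $\bar d(C^c,x)=0$ for $\nu$-a.e.\ $x\in C$. This is clear at atoms. Elsewhere it is Lebesgue's density theorem, applied to the preimage of $C$ under the quantile function of $\nu$. At such $x$,
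\begin{equation}\label{eq:density}
  \bar d(\Lambda,x)>0\quad\text{implies}\quad\nu(\Lambda\cap C)>0.
\end{equation}

Let $\gamma=\delta/3$, let $0<\eps<\gamma/2$, and let $\cP$ be a finite Borel partition of $\R$. Define an $\bar\cF_\rho$-measurable label $L$ with countably many values as follows. On $E_1$, put $L=(C,a,r)$, where $C\in\cP$ and $a,r\in\gamma\mathbb Z$ are determined by
\[
  B_\rho\in C,\qquad a<G_\rho\leq a+\gamma,\qquad r\leq\rho<r+\gamma.
\]
On $E_1^c$, give $L$ one further value. Let $Z_1,Z_2,\dots$ be i.i.d.\ with law $\nu$, known at time zero and independent of $(B,V)$. For $\ell=(C,a,r)$, the martingale $M^\ell_s=P(L=\ell\,|\,\bar\cF_s)$ is continuous and depends only on $(B,V)$. The optional sets
\[
  O_\ell=\big\{(\bar\omega,s):\ 0<s\leq T,\ M^\ell_s>1-\eps,\ |s-r|<2\gamma,\ G_s>a,\ B_s\in C\cap\{Z_1,Z_2,\dots\}\big\}
\]
are disjoint up to evanescence, since $\eps<1/2$.

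On $\{L=\ell\}$ we have $M^\ell_\rho=1$, so the conditions $M^\ell_s>1-\eps$ and $|s-r|<2\gamma$ hold for all $s$ near $\rho$. By (R1) and \eqref{eq:density}, the levels in $C$ visited at such times $s\in(0,T]$ with $G_s>a$ form a set of positive $\nu$-measure. This set depends only on $(B,V)$, so it a.s.\ contains some $Z_j$. Hence the projection of $O=\bigcup_\ell O_\ell$ onto $\bar\Omega$ contains $E_1$ up to a nullset.

The optional section theorem \cite[IV.84]{DM} provides a stopping time $\sigma$ whose graph lies in $O$ and which is finite on the projection of $O$ except with probability at most $\eps$. By optional sampling,
\[
  P\{(\cdot,\sigma)\in O_\ell,\ L\neq\ell\}\leq\eps\,P\{(\cdot,\sigma)\in O_\ell\}.
\]
Summing over $\ell$, we find that outside an event of probability at most $2\eps$ we have $\sigma=\infty$ on $E_1^c$ and $(\cdot,\sigma)\in O_L$ on $E_1$. In the latter case $|\sigma-\rho|<3\gamma$ and $G_\sigma>G_\rho-\gamma$, and $B_\sigma$ lies in the same cell of $\cP$ as $B_\rho$. This proves (b), (c) and
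\begin{equation}\label{eq:cells}
  \sum_{C\in\cP}|m_\sigma(C)-\nu_1(C)|\leq4\eps.
\end{equation}
On $\{\sigma<\infty\}$ we have $0<\sigma\leq T$ and $B_\sigma\in\{Z_1,Z_2,\dots\}$. Thus $m_\sigma\ll\nu$, and (a) follows from \eqref{eq:level} and Fubini's theorem.

Finally, consider the densities $dm_\sigma/d\nu$ of all $\delta$-approximations on $E_1$ with $m_\sigma\ll\nu$. They form a bounded convex subset of $L^1(\nu)$, as one can choose between two approximations with an independent coin. Since $\cP$ and $\eps$ in \eqref{eq:cells} are arbitrary and simple functions are dense in $L^\infty(\nu)$, the weak closure of this set contains $d\nu_1/d\nu$. By Mazur's theorem, so does its norm closure.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:perturb} for $i=2$]
We resample the initial segment, in the spirit of \cite[Proposition~3.9]{BNS}. Let $B'$ be an independent Brownian path known at time zero. For $\eta>0$, put
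\[
  B^\eta_s=B'_s+\tfrac s\eta(B_\eta-B'_\eta)\quad(s\leq\eta),\qquad B^\eta_s=B_s\quad(s\geq\eta).
\]
Then $(B,B^\eta,V)$ and $(B^\eta,B,V)$ have the same law, and $B^\eta\to B$ uniformly as $\eta\to0$. Let $\rho^\eta$ and $E_2^\eta$ be $\rho$ and $E_2$ evaluated at $(B^\eta,V)$. Set $\sigma_\eta=\rho^\eta$ on $E_2^\eta\cap\{\rho^\eta>\eta\}$ and $\sigma_\eta=\infty$ elsewhere.

This is a stopping time, because $B^\eta|_{[0,t]}$ is $\bar\cF_t$-measurable for $t\geq\eta$. Given $(B^\eta,V)$, the position $B_{\sigma_\eta}=B^\eta_{\sigma_\eta}$ is known, while $B|_{[0,\eta]}$ is a Brownian bridge and takes each germ with probability zero. Hence the law in (a) is code-free. Moreover, $m_{\sigma_\eta}=\Law(B_\rho;E_2\cap\{\rho>\eta\})$ tends to $\nu_2$ in norm, as $\rho>0$ on $E_2$.

The variables $(B^\eta,V)$ all have the same law and converge to $(B,V)$. By Lusin's theorem, $(\rho^\eta,\1_{E_2^\eta})\to(\rho,\1_{E_2})$ in probability. By symmetry, (R2) and Fatou's lemma,
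\[
  \liminf_{\eta\to0}E[G_{\sigma_\eta}\1_{\sigma_\eta<\infty}]=\liminf_{\eta\to0}E[G_\rho(B^\eta)\1_{E_2\cap\{\rho>\eta\}}]\geq E[G_\rho\1_{E_2}].
\]
Lastly, $P\{T<\sigma_\eta<\infty\}\leq P\{T(B^\eta)\neq T(B)\}\to0$. We reset $\sigma_\eta$ to $\infty$ on $\{\sigma_\eta>T\}$ and take $\eta$ small.
\end{proof}

\begin{remark}
For $G\equiv1$, the proof of Theorem~\ref{th:regular} gives $P(A_n)\to1$, so that $\zeta_n\to\xi$ weakly. Proposition~\ref{pr:approx} with $1\in\cH$ then recovers the weak density theorem \cite[Theorem~3.1]{BNS}.
\end{remark}

\section{Counterexamples}\label{se:counter}

\subsection{The Size of the Gap}

The extremal example is a randomized embedding whose terminal position, off the atoms of $\nu$, determines both the stopped path and an independent uniform variable.

\begin{proof}[Proof of Theorem~\ref{th:gap}]
By \eqref{eq:level}, every code $N$ and every $\xi\in\cR(\nu)$ satisfy $\xi(N)\leq1-\nu(\A)$. With Theorem~\ref{th:main}, this gives the upper bound and the implication from (i) to (ii). Clearly (ii) implies (iii). Once the extremal set $N$ is constructed, (iii) implies (i) by inner regularity.

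Write $\nu=a\delta_0+(1-a)\nu'$ with $a=\nu(\{0\})$. Write $\nu'=c\mu+\nu''$, where $\mu$ is an atomless probability and $\nu''$ is carried by $\A$. By Blumenthal's law, every $\tau\in\cT(\nu)$ is a.s.\ positive. If $c=0$, we can thus take $N=\{o\}$. Assume $c>0$.

\emph{Step 1.} By Lyapunov's convexity theorem, any set of positive $\mu$-measure can be split into two sets of equal mass and equal barycenter. Repeated splitting produces i.i.d.\ fair bits $e_1,e_2,\dots$ on $(\R,\mu)$, given which the conditional mean of $x$ is constant. The function $v=\sum_k2^{-k}e_{2k}$ is uniform on $[0,1]$. Let $\mu_z$ be the conditional law of $x$ given $v=z$. For a.e.\ $z$ it is carried by $\{v=z\}$ and has the same mean as $\mu$. It is also atomless, since the odd bits remain i.i.d.\ and fair under $\mu_z$.

Let $W$ be a Brownian motion, let $\theta$ be a uniform variable generating $\sigma(W)$ up to nullsets, and let $V$ be uniform and independent of $W$. On $\{\theta<c\}$, let $Z$ be the $(\theta/c)$-quantile of $\mu_V$. On $\{\theta\geq c\}$, let $Z$ be a function of $\theta$ with law $\nu''$. Then $Z\sim\nu'$ and $E[Z\,|\,V]=0$. The events $\{\theta<c\}$ and $\{Z\notin\A\}$ agree a.s., and on them
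\begin{equation}\label{eq:decode}
  V=v(Z),\qquad\theta=c\,\mu_{v(Z)}((-\infty,Z])\qquad\text{a.s.}
\end{equation}

\emph{Step 2.} The martingale $M_t=E[Z\,|\,V,(W_s)_{s\leq t}]$ is continuous and starts at zero. By the Dambis--Dubins--Schwarz theorem \cite[V.1.7]{RY}, on an enlarged space we have $M=\beta_{\langle M\rangle}$. Here $\beta$ is a Brownian motion for a filtration in which $V$ is known at time zero and $\rho=\langle M\rangle_\infty$ is a stopping time. In particular, $V$ is independent of $\beta$. As $\beta_\rho=Z$ and $\beta_{\cdot\wedge\rho}$ is a time change of the uniformly integrable martingale $M$, the law $\xi'$ of $(\beta,\rho)$ belongs to $\cR(\nu')$.

The stopped path $(\beta|_{[0,\rho]},\rho)$ is a measurable function of $(V,\theta)$. By \eqref{eq:decode}, it equals $\Phi(Z)$ a.s.\ on $\{Z\notin\A\}$, for a Borel map $\Phi:\R\to S$. Put
\[
  N'=\{p\in S:\ X(p)\notin\A\cup\{0\},\ p=\Phi(X(p))\},\qquad N=N'\cup\{o\}.
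\]
The set $N$ is a code, as it contains at most one path per level. The measure $a\delta_o+(1-a)\xi'\in\cR(\nu)$ gives it mass $a+(1-a)c=1-\nu(\A)$. Hence $\bS(\1_N)=1-\nu(\A)$.

\emph{Step 3.} Let $\tau\in\cT(\nu)$, in a version for the raw filtration. By Galmarino's test, its graph is a Borel set $\Gamma\subseteq S$ such that $(\omega,t)\in\Gamma$ if and only if $\tau(\omega)=t$. Let
\[
  \Lambda=\{x\notin\A\cup\{0\}:\ \Phi(x)\in\Gamma\}.
\]
On $\{Z\in\Lambda\}$ we a.s.\ have $\rho=\tau(\beta)$, and hence $V=v(\beta_{\tau(\beta)})$. The latter event is null, since $V$ is uniform and independent of $\beta$. Thus $\nu(\Lambda)=0$. But $(B,\tau)\in N'$ implies $B_\tau\in\Lambda$, and so $\W\{(B,\tau)\in N\}=0$.
\end{proof}

\subsection{Attainment}

\begin{proof}[Proof of Theorem~\ref{th:attain}]
The implication from (i) to (ii) is the classical argument of \cite{DWW}. Let $\xi=\W(d\omega)\xi_\omega(dt)$ be extreme, and represent it by the $V$-quantile of $\xi_\omega$ with $V$ uniform. Let $\xi^0,\xi^1$ be the laws obtained by conditioning on $V\leq1/2$ and on $V>1/2$. Neither stops before the exit time $\sigma$ of a small interval around zero.

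As $\cF_\sigma$ is atomless, Lyapunov's theorem gives $D\in\cF_\sigma$ with $\xi^j(\1_D\1_{X=x})=\frac12\xi^j\{X=x\}$ for $j=0,1$ and the finitely many atoms $x$. Then $\1_D\xi^0+\1_{D^c}\xi^1$ and $\1_D\xi^1+\1_{D^c}\xi^0$ belong to $\cR(\nu)$ and have average $\xi$. Hence $\xi^0=\xi^1$, which forces $\xi_\omega$ to be a point mass a.s.

For $G$ as in (iii), the affine map $\xi\mapsto\xi(G)$ is weakly continuous because the first marginal is fixed \cite[Lemma~2.1]{BL}. It attains its maximum at an extreme point, so (ii) implies (iii).

Suppose that (i) fails. We claim that there are finite stopping times $\tau_1,\tau_2$ on $\Omega$ such that the union of their graphs carries an element of $\cR(\nu)$, but no element of $\cT(\nu)$. Given the claim, let $G$ be the optional projection of $h_t=1-\min\{1,|t-\tau_1|,|t-\tau_2|\}$. The process $h$ is a uniform limit of its linear interpolations on deterministic grids. Their projections are continuous, since Brownian martingales are, so $G$ is a.s.\ continuous. We have $\xi(G)=\xi(h)$ for all $\xi\in\cR(\nu)$. By Corollary~\ref{co:regular}, $\bS_\cT(G)=\bS(G)=1$, and this value is not attained in $\cT(\nu)$.

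It remains to prove the claim. If $\nu(\{0\})>0$, take $\tau_1=0$ and let $\tau_2$ embed $\nu$ conditioned on $\R\setminus\{0\}$.

Otherwise the support is infinite. Choose pairwise disjoint compact intervals $I_-<I_0<I_+$ and $I_1,I_2,\dots$, all of positive mass and none containing $0$. Let $\mu_j$ be $\nu$ conditioned on $I_j$, and let $x_0$ be the mean of $\mu_0$. Fix $0<q\leq\min\{\nu(I_-),\nu(I_0),\nu(I_+)\}$ and put $y=-qx_0/(1-q)\notin I_0$. Let $\sigma\in\cT(q\mu_0+(1-q)\delta_y)$ and $F=\{B_\sigma\in I_0\}$. Let $(D_k)_{k\geq1}$ be a countable algebra generating $\cF_\sigma$ up to nullsets.

If the numbers $\eps_k\in(0,\nu(I_k)]$ are small enough, there are $\cF_\sigma$-measurable $\alpha_\pm\geq0$ such that, on $F$,
\[
  \kappa=\alpha_-\mu_-+\alpha_+\mu_++\sum_{k\geq1}\eps_k\1_{D_k}\mu_k
\]
is a probability with barycenter $B_\sigma$. The measure $\nu-\frac q2\mu_0-\frac12E[\kappa\1_F]$ is nonnegative, with mass $1-q$ and barycenter $y$. On $F^c$, let $\tau_1=\tau_2$ continue $\sigma$ to its normalization. On $F$, let $\tau_1=\sigma$ and let $\tau_2$ continue $\sigma$ to $\kappa$. Choosing between $\tau_1$ and $\tau_2$ with a fair coin embeds $\nu$.

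Suppose that $\tau\in\cT(\nu)$ satisfies $\tau\in\{\tau_1,\tau_2\}$ a.s., and let $A=F\cap\{\tau>\sigma\}\in\cF_\sigma$. Comparing the masses embedded in $I_k$ gives $\W(A\cap D_k)=\frac12\W(F\cap D_k)$ for all $k$. Thus $\1_A=\frac12\1_F$ a.s., which is impossible.
\end{proof}

\subsection{Rewards Earned on a Code}

Outside a suitable code, Theorem~\ref{th:main} reduces the non-randomized problem to a linear program. On a code, it can contain a measurable covering problem.

\begin{example}\label{ex:rotation}
Let $\lambda$ be Lebesgue measure and
\[
  \nu=\tfrac14\delta_1+\tfrac1{20}\lambda|_{[2,3)}+p_-\delta_{-4}+p_+\delta_4,
\]
where $p_\pm>0$ make $\nu$ a centered probability. Let $\sigma$ be the exit time of $(-1,1)$ and $F=\{B_\sigma=1\}$. Let $Y$ be uniform on $[0,1)$ given $F$ and generate the trace of $\cF_\sigma$ on $F$ up to nullsets. For the rotation $Ry=y+\alpha$ modulo $1$, put
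\[
  G_t=\1_F\1_{t\geq\sigma}\big(\1_{t=\sigma}+\1_{B_t-2\in\{Y,RY\}}\big).
\]
\emph{Then $\bS_\cT(G)<\bS(G)$ if and only if $\alpha$ is rational with odd reduced denominator.}

In each continuation below, the unspecified mass is placed at $\pm4$ so as to give the correct barycenter. Clearly $\bS(G)\leq\frac14+\frac1{20}$. Equality holds: on $F$, use a fair coin to decide whether to stop at $\sigma$ or to continue to a law with mass $1/5$ at $2+Y$, and on $F^c$ continue to $\pm4$.

For $\tau\in\cT(\nu)$, write $F\cap\{\tau>\sigma\}=F\cap\{Y\in D\}$ a.s.\ with $D$ Borel. Then
\[
  E[G_\tau]\leq\min\big\{\tfrac14,\tfrac12(1-\lambda(D))\big\}+\tfrac1{20}\lambda(D\cup RD).
\]
This bound is attained for any $D$ with $\lambda(D)=1/2$. Indeed, stop at $\sigma$ on $F\cap\{Y\notin D\}$. On $F\cap\{Y\in D\}$, continue to a law with mass $\frac1{10}$ at $2+Y$ and mass $\frac1{10}\1_{RY\notin D}$ at $2+RY$. On $F^c$, continue to a law with density $\frac1{10}$ on $[2,3)\setminus(2+(D\cup RD))$.

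Hence there is no gap exactly when there are sets $D_n$ with $\lambda(D_n)\to1/2$ and $\lambda(D_n\cup RD_n)\to1$. For an even denominator, take every second point of each orbit. For irrational $\alpha$, take every second level of a tall Rokhlin tower. For an odd denominator $k$, each orbit contained in $D\cup RD$ has at least $(k+1)/2$ points in $D$, so no such sets exist.
\end{example}

\subsection{The Lower Bound on $G$}

Besides measurability, Theorem~\ref{th:main} assumes only that $G\geq0$. This hypothesis cannot be dropped, even for finite rewards with continuous paths.

\begin{example}
Let $\sigma_1,\sigma_2$ be the exit times of $(-1,1)$ and $(-2,2)$. Let $(D_k)_{k\geq1}$ be dense in the measure algebra of $\cF_{\sigma_2}$, and let $\eps_k=2^{-k}/10$. Let $\sigma_3$ continue $\sigma_2$ to the law with mass $\eps_k\1_{D_k}$ at $k+3$ for each $k$ and the remaining mass at $\pm3$. Let $\nu$ be the average of the laws of $B_{\sigma_1}$ and $B_{\sigma_3}$. Then $\nu(\A)=1$, so all codes are null for all embeddings. With $F_k=\{B_{\sigma_3}=k+3\}$ and $\phi(x)=(1-2|x|)^+$, define the continuous process
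\[
  C_t=\phi(|B_t|-1)\Big(\max_{s\leq t}|B_s|-1\Big)^++\sum_{k\geq1}\eps_k^{-1}\phi(B_t-k-3)\,\W(F_k^c\,|\,\cF_t).
\]
As $C\geq0$ and $C_{\sigma_1}=C_{\sigma_3}=0$, we have $\bS(-C)=0$.

Let $\tau\in\cT(\nu)$ and $A=\{\tau\geq\sigma_2\}$. If $\W(A)=1$, the first term gives $E[C_\tau]\geq1/2$. Suppose that $\W(A)<1$. We have $\W\{B_\tau=k+3\}=\frac12\eps_k\W(D_k)$, this event is contained in $A$, and $\W(A\cap F_k)=\eps_k\W(A\cap D_k)$. Therefore
\[
  E[C_\tau]\geq\sum_k\eps_k^{-1}\W(\{B_\tau=k+3\}\setminus F_k)\geq\sum_k\big(\tfrac12\W(D_k)-\W(A\cap D_k)\big)^+=\infty,
\]
since a subsequence of $(D_k)$ converges to $A^c$. Thus $\bS_\cT(-C)\leq-1/2$.
\end{example}

\end{document}
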